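\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\D}{\,{\rm d}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\Div}{div}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A direct proof of uniqueness for Choquard equations]
{A Direct Proof of Uniqueness and Nondegeneracy for Choquard Ground States
in Three Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that the ground state of
$-\Delta u+\lambda u=(|x|^{-1}\ast|u|^{p})|u|^{p-2}u$ in $\R^3$ with prescribed
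$L^2$ norm is nondegenerate, and unique up to translation and sign, for every
$2\le p<7/3$. The proof compares one radial solution with the dilates of another.
It uses neither the known case $p=2$ nor a continuation of solutions in $p$ or in
the kernel.
\end{abstract}

\maketitle
{\small\tableofcontents}

\section{Introduction and main results}

\subsection{Introduction}

The subject of this paper is the Choquard equation
\begin{equation}\label{eq:choquard}
-\Delta u+\lambda u=\left(|x|^{-1}\ast|u|^{p}\right)|u|^{p-2}u\qquad\text{in }\R^3,
\end{equation}
with $\lambda>0$, $p\ge2$ and $u$ real valued. Its solutions give the standing waves
$\psi=e^{i\lambda t}u$ of the evolution equation
$i\psi_t=-\Delta\psi-(|x|^{-1}\ast|\psi|^p)|\psi|^{p-2}\psi$. For $p=2$ it appears in
Pekar's model of the polaron and in Choquard's model of a one component plasma. The
survey \cite{MVS17} describes this background.

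Given $N>0$, a \emph{ground state} is a minimizer of
\[
E_p(u)=\frac12\int_{\R^3}|\nabla u|^2\D x
-\frac1{2p}\iint_{\R^3\times\R^3}\frac{|u(x)|^p|u(y)|^p}{|x-y|}\D x\D y
\]
on $\cA_N=\{u\in H^1(\R^3):\|u\|_2=N\}$. By a \emph{profile of frequency $\lambda$}
we mean a solution $u\in H^1(\R^3)\cap C^\infty(\R^3)$ of \eqref{eq:choquard} which
is positive, radial and nonincreasing in $|x|$. If $u$ is a profile of frequency
$\lambda$ and $t>0$, then
\begin{equation}\label{eq:dilation}
u_t(x)=t^{2/(p-1)}u(tx)
\end{equation}
is a profile of frequency $t^2\lambda$. All that we need to know in advance about
ground states is the following standard result.

\begin{theorem}\label{thm:known}
Let $2\le p<7/3$ and $N>0$. Then $\cA_N$ contains a ground state. Every ground state
has the form $\pm Q(\cdot-y)$, where $y\in\R^3$ and $Q$ is a profile of some frequency
$\lambda>0$.
\end{theorem}

This is due to Moroz and Van Schaftingen \cite{MVS13}. They work with a different
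normalization, and Appendix \ref{app} recalls how to pass from theirs to ours.

\subsection{Main results}

For $p=2$, the ground state is unique by Lieb \cite{Lieb} and nondegenerate by
Lenzmann \cite{Lenzmann}. Xiang \cite[Theorems 1.2 and 1.3]{Xiang} extended both
results to $2<p<2+\delta$ for some small $\delta>0$. His proof combines the two
theorems for $p=2$ with uniform estimates, a compactness analysis as $p\to2$ and the
implicit function theorem. Other perturbative results were obtained by Seok \cite{Seok}
and Li \cite{Li}.

Three recent preprints go well beyond the perturbative range. Fan, Li and Zhang
\cite{FLZ} treat all Riesz potentials and all admissible $p\ge2$. They prove first
that every positive solution is nondegenerate. Then they use a priori bounds to
continue the solutions in the order of the potential, up to a limit where Kwong's
theorem \cite{Kwong} applies. The results of Xia, Zhang and Zhang \cite{XZZ} include
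equation \eqref{eq:choquard} for $5/3<p<5$. They show that every positive solution is
nondegenerate with Morse index one, and exclude a second solution by a minimax argument
on the Nehari manifold. Ma \cite{Ma} settles the remaining Riesz potentials for $p<2$
in dimensions three and higher. In these three papers, as in \cite{Xiang}, uniqueness
is deduced from a spectral analysis of the linearized operator.

Our purpose is to show that for equation \eqref{eq:choquard} two solutions can be
compared directly, by calculus in one variable. The two theorems below contain those of
\cite{Xiang}, with the whole interval $2\le p<7/3$ in place of $2<p<2+\delta$. They
also follow from \cite{FLZ} or \cite{XZZ}, so what is new here is the proof.

\begin{theorem}\label{thm:unique}
Let $p\ge2$. For each $\lambda>0$ there is at most one profile of frequency $\lambda$.
If $2\le p<7/3$ and $N>0$, then $\cA_N$ contains exactly one positive radial ground
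state $Q$, and the ground states in $\cA_N$ are the functions $\pm Q(\cdot-y)$,
$y\in\R^3$.
\end{theorem}

The idea is as follows. A profile satisfies
\begin{equation}\label{eq:W}
-\frac{\Delta u}{u}=W_u-\lambda,\qquad\text{where }
W_u=\left(|x|^{-1}\ast u^p\right)u^{p-2}.
\end{equation}
Let $u$ and $v$ be profiles of frequency $1$. For large $t$ the function
$g=\log(u_t/v)$ is decreasing in $r=|x|$. We lower $t$, and suppose that for some $t>1$
the derivative $g'\le0$ touches zero at $r_0>0$. Then $g''(r_0)=0$, so \eqref{eq:W}
gives $W_{u_t}-W_v=t^2-1>0$ at $r_0$. By Newton's theorem $W_v'<0$ and $W_{u_t}/W_v$ is
nonincreasing. Hence $W_{u_t}-W_v$ has a negative derivative at $r_0$. This means
$g'''(r_0)>0$, which is impossible at a maximum of $g'$. After checking $r=0$ and
$r=\infty$, we find that $t$ can be lowered to $1$. So $u/v$ is nonincreasing, and by
symmetry it is constant.

The same argument applies to the linearized operator at a profile $u$,
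\begin{equation}\label{eq:L}
\cL_+\xi=-\Delta\xi+\lambda\xi-(p-1)W_u\,\xi
-p\left(|x|^{-1}\ast(u^{p-1}\xi)\right)u^{p-1}.
\end{equation}
We write $\Ker\cL_+$ for the space of all $\xi\in L^2(\R^3)$ with $\cL_+\xi=0$ in the
sense of distributions. Such functions belong to $H^2(\R^3)$; see Section
\ref{sec:main}.

\begin{theorem}\label{thm:nondeg}
Let $p\ge2$ and let $u$ be a profile. Then
\[
\Ker\cL_+=\Span\{\partial_{x_1}u,\partial_{x_2}u,\partial_{x_3}u\}.
\]
In particular, this holds for the ground state $Q$ of Theorem \ref{thm:unique}.
\end{theorem}

\begin{remark}
(1) Several ingredients are borrowed. Moving a family of functions up to a first
contact is the scheme of Serrin's sweeping principle and of the sliding method
\cite{BN}; we apply it to logarithmic derivatives of solutions. Lemma \ref{lem:newton}
is an elementary case of the fact that totally positive kernels preserve monotone
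quotients \cite{Karlin}. Order properties of this kind, and the monotonicity of
$\xi/u$, are central to the spectral arguments of \cite{FLZ,XZZ,Ma}. The scaling
identity \eqref{eq:Z} is classical \cite{Weinstein,Lenzmann}. For the nonradial kernel
we use a Perron--Frobenius argument, as Lenzmann \cite{Lenzmann} does. We carry it out
in half spaces, with the reflected kernels familiar from the method of moving planes
\cite{CLO}, so that spherical harmonics are not needed.

(2) The hypothesis $p\ge2$ is essential to our proof. We do not recover the results of
\cite{XZZ,Ma} for $p<2$.
\end{remark}

Section \ref{sec:comparison} contains the comparison of two profiles. In Section
\ref{sec:main} we deduce Theorem \ref{thm:unique} and then prove Theorem
\ref{thm:nondeg}. Appendix \ref{app} derives Theorem \ref{thm:known} from
\cite{MVS13}.

We end with some notation. The norm of $L^q(\R^3)$ is $\|\cdot\|_q$, the inner product
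of $L^2(\R^3)$ is $\langle\cdot,\cdot\rangle$, and $If=|x|^{-1}\ast f$. A smooth radial
function $f$ on $\R^3$ is identified with the smooth even function $r\mapsto f(r,0,0)$
on $\R$, and monotonicity always refers to $r\ge0$. To treat the origin together with
the other points, we use the derivative
\[
\dot f(r)=\frac{f'(r)}{r}\quad(r\ne0),\qquad \dot f(0)=f''(0).
\]
Since $\dot f(r)=\int_0^1f''(sr)\D s$, the function $\dot f$ is again smooth and even.
The dot obeys the product and chain rules, and $f$ is nonincreasing if and only if
$\dot f\le0$.

\section{Comparison analysis}\label{sec:comparison}

This section establishes the following comparison result.

\begin{theorem}\label{thm:comparison}
Let $p\ge2$ and let $u,v$ be profiles of frequency $1$, possibly equal. Then $u_t/v$ is
nonincreasing for every $t\ge1$.
\end{theorem}

The proof rests on two lemmas.

\subsection{Monotonicity of Newton potentials}

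Let $f\in L^1(\R^3)$ be smooth and radial. Then $If$ is smooth, because
$-\Delta If=4\pi f$. Newton's theorem \cite[Theorem 9.7]{LL} gives, for $r>0$,
\begin{equation}\label{eq:newton}
If(r)=\frac{4\pi}{r}\int_0^rs^2f\D s+4\pi\int_r^\infty sf\D s,
\qquad
(If)'(r)=-\frac{4\pi}{r^2}\int_0^rs^2f\D s.
\end{equation}
In particular $|If(r)|\le\|f\|_1/r$.

A profile $u$ is bounded and tends to zero at infinity, and $u^p\in L^1(\R^3)$ since
$p\ge2$. By \eqref{eq:newton}, the function $V=I(u^p)$ is positive, tends to zero, and
satisfies $\dot V<0$ everywhere, with $\dot V(0)=-\frac{4\pi}3u(0)^p$. As $u^{p-2}$ is
positive and nonincreasing, we obtain
\begin{equation}\label{eq:Wprop}
W_u>0\quad\text{and}\quad\dot W_u<0\quad\text{on }[0,\infty),
\qquad\lim_{r\to\infty}W_u(r)=0.
\end{equation}

\begin{lemma}\label{lem:newton}
Let $\rho>0$ and $h$ be smooth radial functions with $\rho,\rho h\in L^1(\R^3)$. If $h$
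is nonincreasing, then so is $I(\rho h)/I\rho$.
\end{lemma}

\begin{proof}
By \eqref{eq:newton}, the value of $(I(\rho h))'\,I\rho-I(\rho h)\,(I\rho)'$ at $r>0$ is
\[
\frac{16\pi^2}{r^2}\int_0^r\!\!\int_r^\infty
s^2\tau\,\rho(s)\rho(\tau)\big(h(\tau)-h(s)\big)\D\tau\D s\le0.\qedhere
\]
\end{proof}

\subsection{A maximum principle for the radial derivative}

\begin{lemma}\label{lem:max}
Let $c>0$ be a constant, and let $g,k,m,W$ be smooth radial functions with $m>0$, $W>0$
and $\dot W<0$ on $[0,\infty)$. Suppose that
\begin{equation}\label{eq:model}
-\frac1m\Div(m\nabla g)=Wk-c\qquad\text{in }\R^3.
\end{equation}

{\rm(1)} If $g$ and $k$ are nonincreasing, then $\dot g<0$ on $[0,\infty)$.

{\rm(2)} If $m\nabla g\in L^1(\R^3)$ and $Wk<c$ on $[R,\infty)$ for some $R>0$, then
$\dot g<0$ on $[R,\infty)$.
\end{lemma}

\begin{proof}
(1) Put $z=\dot g\le0$ and $b=3+rm'/m$. Since $g'=rz$, equation \eqref{eq:model} reads
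\begin{equation}\label{eq:z}
rz'+bz=c-Wk.
\end{equation}
Applying the dot to both sides gives
\begin{equation}\label{eq:zz}
z''+(1+b)\dot z+\dot b\,z=-\dot Wk-W\dot k.
\end{equation}
Suppose that $z(r_0)=0$ for some $r_0\ge0$. Then $r_0$ is a maximum point of $z$ on
$\R$, so $z'(r_0)=0$ and $z''(r_0)\le0$. By \eqref{eq:z} we have $Wk=c$ at $r_0$, and
hence $k(r_0)>0$. Thus the right side of \eqref{eq:zz} is positive at $r_0$. But the
left side equals $z''(r_0)$ if $r_0>0$, and $5z''(0)$ if $r_0=0$. This is a
contradiction.

(2) The function $\omega=r^2mg'$ is integrable on $[R,\infty)$, and
$\omega'=r^2m(c-Wk)>0$ there. A strictly increasing integrable function on $[R,\infty)$
is negative.
\end{proof}

If $u$ is a profile, then \eqref{eq:W} is equation \eqref{eq:model} with $g=\log u$,
$m=u$, $W=W_u$, $k=1$ and $c=\lambda$. So part (1) gives
\begin{equation}\label{eq:a}
a_u:=\dot u/u<0\qquad\text{on }[0,\infty).
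\end{equation}

\subsection{Proof of Theorem \ref{thm:comparison}}

For $t>1$ let $g_t=\log(u_t/v)$. Then
\begin{equation}\label{eq:gdot}
\dot g_t(r)=t^2a_u(tr)-a_v(r),
\end{equation}
which is continuous in $(t,r)$. Subtracting the equations \eqref{eq:W} for $u_t$ and
$v$, we see that $g_t$ solves \eqref{eq:model} with
\[
m=u_tv,\qquad W=W_v,\qquad k=\frac{W_{u_t}}{W_v}-1,\qquad c=t^2-1.
\]
Here $m\nabla g_t=v\nabla u_t-u_t\nabla v\in L^1(\R^3)$. The set
\[
T=\{t>1:\dot g_t\le0\text{ on }[0,\infty)\}
\]
is closed in $(1,\infty)$. We show that it is also nonempty and open.

\emph{Step 1: large radii.} Given $t_0>1$, use \eqref{eq:Wprop} to choose $R=R(t_0)>0$
with $W_u(R)\le1-t_0^{-2}$. For $t\ge t_0$ and $r\ge R/t$ we have
\[
W(r)k(r)<W_{u_t}(r)=t^2W_u(tr)\le t^2(1-t_0^{-2})\le c.
\]
Lemma \ref{lem:max}(2) therefore gives
\begin{equation}\label{eq:tail}
\dot g_t<0\quad\text{on }[R/t,\infty)\qquad\text{for all }t\ge t_0.
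\end{equation}

\emph{Step 2: $T$ is nonempty.} Take $R=R(2)$ and $t\ge2$. On $[0,R/t]$, formula
\eqref{eq:gdot} gives
\[
\dot g_t\le t^2\max_{[0,R]}a_u+\max_{[0,R]}|a_v|.
\]
By \eqref{eq:a} this is negative for large $t$. In view of \eqref{eq:tail}, such $t$
belong to $T$.

\emph{Step 3: $T$ is open.} Let $t\in T$. Then $h=u_t/v$ is positive and nonincreasing.
By Lemma \ref{lem:newton} and $p\ge2$, so is
\[
k+1=\frac{I(v^ph^p)}{I(v^p)}\,h^{p-2}.
\]
Hence $\dot g_t<0$ on $[0,\infty)$ by Lemma \ref{lem:max}(1). Fix $t_0\in(1,t)$ and
$R=R(t_0)$. For $s$ close to $t$ we have $\dot g_s<0$ on $[0,R]$ by continuity, and on
$[R,\infty)$ by \eqref{eq:tail}. So $s\in T$.

It follows that $T=(1,\infty)$. Letting $t\downarrow1$ gives the case $t=1$. \qed

\section{Proofs of main results}\label{sec:main}

Uniqueness is now immediate.

\begin{proof}[Proof of Theorem \ref{thm:unique}]
By \eqref{eq:dilation}, it suffices to prove the first assertion for $\lambda=1$. Let
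$u,v$ be profiles of frequency $1$. By Theorem \ref{thm:comparison}, both $u/v$ and
$v/u$ are nonincreasing. So $u=\kappa v$ for a constant $\kappa>0$, and equation
\eqref{eq:choquard} gives $\kappa^{2p-2}=1$. Thus $u=v$.

Now let $2\le p<7/3$. By Theorem \ref{thm:known} and the first assertion, there is
exactly one profile $u$ of frequency $1$, and every ground state has the form
$\pm u_t(\cdot-y)$. Since
\[
\|u_t\|_2^2=t^{\frac{7-3p}{p-1}}\|u\|_2^2,
\]
the number $t$ is determined by $N$. Put $Q=u_t$. Ground states exist, and $E_p$ is
invariant under translations and change of sign, so all the functions $\pm Q(\cdot-y)$
are ground states. By \eqref{eq:a}, $y$ is the only maximum point of $Q(\cdot-y)$.
Hence $Q$ is the only positive radial function among them.
\end{proof}

We turn to Theorem \ref{thm:nondeg}. The linearized operator at $u_t$ maps
$\xi(t\,\cdot)$ to $t^2(\cL_+\xi)(t\,\cdot)$, so we may assume that $\lambda=1$. Write
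$W=W_u$ and
\[
\cL_+=-\Delta+1-B,\qquad B\xi=(p-1)W\xi+pu^{p-1}I(u^{p-1}\xi).
\]
Since $u^{p-1}\in L^2\cap L^\infty$ and $|x|^{-1}\in L^2+L^\infty$, we have
$\|I(u^{p-1}\xi)\|_\infty\le C\|\xi\|_2$. So $B$ is a bounded symmetric operator on
$L^2(\R^3)$. Consequently, if $\xi\in L^2$ and $\cL_+\xi\in L^2$, then
$\xi\in H^2(\R^3)$, and in particular $\xi$ tends to zero at infinity. If $\cL_+\xi$ is
also smooth, then $\xi$ is smooth by elliptic regularity.

The main point is the radial case.

\begin{proposition}\label{prop:radial}
If $\xi\in\Ker\cL_+$ is radial, then $\xi=0$.
\end{proposition}

We first show how the theorem follows from it.

\begin{proof}[Proof of Theorem \ref{thm:nondeg}]
Differentiating \eqref{eq:choquard} shows that $\partial_{x_j}u\in\Ker\cL_+$ for
$j=1,2,3$. Let $\xi\in\Ker\cL_+$ be orthogonal to these three functions. By Proposition
\ref{prop:radial}, it is enough to prove that $\xi$ is radial.

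Let $G=(-\Delta+1)^{-1}$, the convolution with $e^{-|x|}/(4\pi|x|)$. Then $\Ker\cL_+$
is the set of fixed points of $GB$ in $L^2$. Fix a unit vector $e$, and put
$\Sigma=\{x:x\cdot e>0\}$ and $\bar x=x-2(x\cdot e)e$. Call $f$ \emph{odd} if
$f(\bar x)=-f(x)$. If $f$ is odd and $\Gamma$ is the kernel of $I$ or of $G$, then
$\Gamma\ast f$ is odd and
\[
(\Gamma\ast f)(x)=\int_\Sigma\big(\Gamma(x-y)-\Gamma(x-\bar y)\big)f(y)\D y.
\]
The difference of the kernels is positive for $x,y\in\Sigma$. Therefore, if
$f\in L^2\setminus\{0\}$ is odd and nonnegative in $\Sigma$, then $Bf$ and $GBf$ are
odd and positive in $\Sigma$.

The functions $w=-e\cdot\nabla u$ and $\eta(x)=\xi(x)-\xi(\bar x)$ are odd fixed points
of $GB$. Moreover $w>0$ in $\Sigma$ by \eqref{eq:a}, and
$\langle\eta,w\rangle=2\langle\xi,w\rangle=0$. Suppose that $\eta\ne0$. Then $\eta$
takes both signs in $\Sigma$. Let $\tilde\eta$ be the odd function equal to $|\eta|$ in
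$\Sigma$. Taking $f=\tilde\eta\pm\eta$ above, we get $GB\tilde\eta\pm\eta>0$, that is,
$GB\tilde\eta>\tilde\eta$ in $\Sigma$. Since also $Bw>0$ in $\Sigma$, the symmetry of
$B$ and $G$ leads to the contradiction
\[
0<\langle Bw,\,GB\tilde\eta-\tilde\eta\rangle=\langle B(GBw-w),\,\tilde\eta\rangle=0.
\]
So $\xi$ is invariant under the reflection in every plane through the origin. Hence it
is radial.
\end{proof}

The proposition is proved by the argument of Section \ref{sec:comparison}, with the
dilates of $u$ replaced by a line of solutions of a linear equation. We shall use the
usual comparison principle near infinity:
\begin{equation}\label{eq:cp}
\begin{gathered}
\text{if $q>0$, $f_2>0$, $\Delta f_1\ge qf_1$ and $\Delta f_2\le qf_2$ for $|x|\ge R$,}\\
\text{and $f_1,f_2\to0$ at infinity, then $f_1\le Cf_2$ for $|x|\ge R$.}
\end{gathered}
\end{equation}
Indeed, choose $C>0$ with $f_1\le Cf_2$ on $|x|=R$, and observe that $f_1-Cf_2$ cannot
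have a positive maximum in $|x|>R$.

\begin{proof}[Proof of Proposition \ref{prop:radial}]
For large $r$ we have $\Delta u=(1-W)u\ge u/4$. So $u\le Ce^{-r/2}$ by \eqref{eq:cp}.
For large $r$ we also have $u''\ge\Delta u>0$, whence $|u'(r)|\le u(r-1)$. Thus $u$ and
$u'$ decay exponentially, and we may differentiate the equation for $u_t$ at $t=1$.
This gives
\begin{equation}\label{eq:Z}
\cL_+Z=-2u,\qquad\text{where }Z=\partial_tu_t\big|_{t=1}=\frac{2}{p-1}u+ru'\in L^2(\R^3).
\end{equation}

For $\tau\in\R$ put $\zeta=Z+\tau\xi$ and $g_\tau=\zeta/u$. Then $\cL_+\zeta=-2u$, so
$\zeta$ is a smooth radial function in $H^2(\R^3)$. Since
$u^2\nabla g_\tau=u\nabla\zeta-\zeta\nabla u$, the equations for $u$ and $\zeta$ show
that $g_\tau$ solves \eqref{eq:model} with
\[
m=u^2,\qquad k=(p-2)g_\tau+p\,\frac{I(u^pg_\tau)}{I(u^p)},\qquad c=2.
\]
Both $m\nabla g_\tau$ and $u^pg_\tau=u^{p-1}\zeta$ are integrable. Consider the closed
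set
\[
T=\{\tau\in\R:\dot g_\tau\le0\text{ on }[0,\infty)\}.
\]

\emph{Step 1: large radii.} We claim that, for each $\tau$, we have $\dot g_\tau(r)<0$
for all large $r$. By Lemma \ref{lem:max}(2) it suffices to show that
$\limsup_{r\to\infty}Wk\le0$. We have
\[
Wk=(p-2)Wg_\tau+\phi,\qquad\phi=pu^{p-2}I(u^{p-1}\zeta),
\]
and $\phi\to0$ by \eqref{eq:newton}. This settles the case $p=2$. If $p>2$, fix
$\theta\in(0,1)$ with $\theta\ge3-p$, and let $q=1-(p-1)W$. For large $r$ we have
$q\ge\theta$ and
\[
\Delta\zeta=q\zeta+(2-\phi)u\ge q\zeta,\qquad
\Delta(u^\theta)\le\theta u^{\theta-1}\Delta u\le\theta u^\theta\le qu^\theta.
\]
By \eqref{eq:cp}, $\zeta\le Cu^\theta$ for large $r$. Hence
$Wg_\tau\le C\,I(u^p)\,u^{p-3+\theta}\to0$, and the claim follows.

\emph{Step 2: $T$ is nonempty.} The function
$g_0=\lim_{t\downarrow1}(u_t/u-1)/(t-1)$ is nonincreasing, by Theorem
\ref{thm:comparison} with $v=u$. So $0\in T$.

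\emph{Step 3: $T$ is open.} Let $\tau\in T$. Then $k$ is nonincreasing by Lemma
\ref{lem:newton}, so $\dot g_\tau<0$ on $[0,\infty)$ by Lemma \ref{lem:max}(1). By
Step 1 there is $R>0$ with $\dot g_{\tau\pm1}<0$ on $[R,\infty)$. As $g_s$ is affine in
$s$, we get $\dot g_s<0$ on $[R,\infty)$ whenever $|s-\tau|\le1$. For $s$ close to
$\tau$ we also have $\dot g_s<0$ on $[0,R]$, by continuity. So $s\in T$.

Therefore $T=\R$. In other words, $g_0'+\tau(\xi/u)'\le0$ on $[0,\infty)$ for every
real $\tau$. This forces $\xi/u$ to be constant. Since $\cL_+u=-2(p-1)Wu\ne0$, the
constant is zero.
\end{proof}

\appendix

\section{Proof of Theorem \ref{thm:known}}\label{app}

For $u\in H^1(\R^3)\setminus\{0\}$ put
\[
K=\|\nabla u\|_2^2,\qquad M=\|u\|_2^2,\qquad D=\int_{\R^3}I(|u|^p)|u|^p\D x,
\qquad S(u)=\frac{K+M}{D^{1/p}}.
\]
We quote the following from \cite[Theorems 1 and 3]{MVS13}: \emph{if $5/3<p<5$, then
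$S$ attains its infimum, and every minimizer is, up to translation and sign, a smooth,
positive, radial and nonincreasing function.}

Let $2\le p<7/3$ and $\sigma=(3p-5)/2\in(0,1)$. The quotient
$J(u)=K^\sigma M^{p-\sigma}/D$ is invariant under the rescalings
$u\mapsto\alpha u(\beta\,\cdot)$ with $\alpha,\beta>0$. For
$u^{(t)}=t^{3/2}u(t\,\cdot)$ we have $\|u^{(t)}\|_2=\|u\|_2$ and
\[
E_p(u^{(t)})=\frac{t^2K}2-\frac{t^{2\sigma}D}{2p},\qquad
S(u^{(t)})^p=\frac{(t^2K+M)^p}{t^{2\sigma}D}.
\]
Minimizing in $t>0$ gives
\[
\min_{t>0}E_p(u^{(t)})=-c_1\left(\frac{M^{p-\sigma}}{J(u)}\right)^{\frac1{1-\sigma}},
\qquad\min_{t>0}S(u^{(t)})^p=c_2J(u),
\]
where $c_1,c_2>0$ depend only on $p$. So the minimizers of $E_p$ on $\cA_N$, those of
$J$ and those of $S$ are the same up to rescaling. By the quoted result, ground states
exist, and each has the form $\pm Q(\cdot-y)$ with $Q$ a smooth, positive, radial and
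nonincreasing ground state.

Finally, $Q$ solves \eqref{eq:choquard} with a Lagrange multiplier $\lambda\in\R$.
Testing this equation with $Q$ gives $K+\lambda N^2=D$. Since $t=1$ minimizes
$E_p(Q^{(t)})$, we also have $K=\sigma D/p<D$. Hence $\lambda>0$, and $Q$ is a profile.
\qed

\end{document}
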